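# A SHARP THRESHOLD FOR UNIQUENESS OF EQUILIBRIUM IN RISK-SHARING GAMES

Claude

*Autonomous unpublished manuscript*

We consider the game of Anthropelos and Kardaras, in which $N$ agents with exponential utilities share risk on the basis of the beliefs they choose to report. We determine how much the true beliefs, or the random endowments, may differ before the Nash equilibrium ceases to be unique. For equal risk tolerances, the critical oscillation of the log-likelihood ratios is $N+\Theta(\sqrt N)$, and any given number of equilibria is reached within a window of that order. We also give uniqueness conditions for arbitrary risk tolerances and for unbounded endowments. Finally, we show that four agents can have arbitrarily many equilibria, and that in a large market no choice of risk tolerances rules out multiplicity.

*Key words and phrases.* Risk sharing, Nash equilibrium, random endowment, heterogeneous beliefs, exponential utility, law of demand, Brouwer degree.

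**1. Introduction.** The equilibrium theory of risk exchange goes back to Borch (1962); see also Bühlmann and Jewell (1979). Under exponential utilities, the competitive equilibrium is unique and depends explicitly on the beliefs and endowments of the agents. An agent who knows this dependence has an incentive to misreport. The resulting game was solved for mean–variance preferences by Anthropelos (2017). Anthropelos and Kardaras (2017) formulated it for exponential utilities on a general probability space. They reduced it to a finite-dimensional problem, proved that a Nash equilibrium exists, and established uniqueness for two agents. The case of three or more agents was left open.

The closest earlier work is the recent preprint arXiv:2612.43874, whose results we take from its abstract. It shows that the equilibrium is unique if there are at most three agents or at most two states. With at least four agents and three states, some risk tolerances and beliefs produce at least three equilibria. For equal risk tolerances, uniqueness holds with four agents and can fail with five or more.

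This classification does not decide whether a given market with many agents and many states has a unique equilibrium. Three questions remain. How heterogeneous must the agents be for uniqueness to fail? Can a condition on the risk tolerances alone restore uniqueness in a large market? Is the number of equilibria bounded in terms of the number of agents?

We answer the first question with the exact leading term and, for equal risk tolerances, the exact order of the next term. We answer the other two in the negative. The proofs do not use the results of the preprint.

Several of our tools are classical. We parametrize equilibria by utility weights, as in Negishi (1960). We deduce uniqueness from the regularity of all equilibria, in the manner of Dierker (1972); the preprint also argues through the Jacobian and the degree. Our main estimate adapts the argument of Mitjushin and Polterovich (1978) for the law of demand [see also Mas-Colell (1991) and Quah (2003)]. The criteria in those papers bound the relative risk aversion, or its variation, by 4. In the auxiliary economy that arises here, both can be of order $N$. What we use instead is that the absolute risk tolerance in this economy is almost constant until an agent's contract comes close to its lower bound.

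**2. Main results.** There are $N\ge2$ agents on a probability space $(\Omega,\mathcal F,\mathbb P)$. Agent $i$ has a risk tolerance $\delta_i>0$, a belief $\mathbb P_i$ equivalent to $\mathbb P$, and the utility

$$U_i(X)\triangleq-\delta_i\log\mathbb E_{\mathbb P_i}[e^{-X/\delta_i}].$$

We fix strictly positive integrable random variables $p_i$ proportional to $d\mathbb P_i/d\mathbb P$. The model covers random endowments: an agent with belief $\mathbb P$ and endowment $f_i$ corresponds to $p_i=e^{-f_i/\delta_i}$. We write

$$\delta\triangleq\sum_i\delta_i,\qquad m_i\triangleq\delta-\delta_i,\qquad M\triangleq\sum_im_i=(N-1)\delta .$$

Each agent reports a probability measure $\mathbb R_i$ equivalent to $\mathbb P$. The pricing measure $\mathbb Q$ and the contracts $C=(C_i)$ are then those of the competitive equilibrium for the reports:

$$\frac{d\mathbb Q}{d\mathbb P}\propto\prod_i\Big(\frac{d\mathbb R_i}{d\mathbb P}\Big)^{\delta_i/\delta},\qquad C_i=\delta_i\Big(\log\frac{d\mathbb R_i}{d\mathbb Q}-\mathbb E_{\mathbb Q}\Big[\log\frac{d\mathbb R_i}{d\mathbb Q}\Big]\Big).\tag{1}$$

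The logarithms are $\mathbb Q$-integrable, because their positive parts are and their sum with weights $\delta_i$ is constant. In particular, $\sum_iC_i=0$.

A profile of reports is a *Nash equilibrium* if no agent $i$ can raise $U_i(C_i)$ by changing $\mathbb R_i$ alone. Since $d\mathbb R_i/d\mathbb Q\propto e^{C_i/\delta_i}$, we may identify a profile with its outcome $(\mathbb Q,C)$. The next lemma is a form of the characterization due to Anthropelos and Kardaras (2017). We include a short proof.

LEMMA 1. *A pair $(\mathbb Q,C)$, where $\mathbb Q$ is a probability measure equivalent to $\mathbb P$, is a Nash equilibrium if and only if the random variables $x_i\triangleq m_i+C_i$ satisfy*

$$x_i>0,\qquad\sum_ix_i=M,\qquad\mathbb E_{\mathbb Q}[x_i]=m_i\tag{2}$$

*and, for some $\theta\in\mathbf R^N$,*

$$\frac{d\mathbb Q}{d\mathbb P}\,x_ie^{x_i/\delta_i}=e^{\theta_i}p_i,\qquad1\le i\le N.\tag{3}$$

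PROOF. Let $(\mathbb Q,C)$ be an outcome. If agent $i$ multiplies the density of the report by a constant times $e^h$, the new pricing measure has density $Y\propto e^{\delta_ih/\delta}$ with respect to $\mathbb Q$. By (1), the new contract is

$$C_i'=C_i+m_i\log Y-\mathbb E_{\mathbb Q}[Y(C_i+m_i\log Y)].\tag{4}$$

If $U_i(C_i)>-\infty$, define a probability measure by $d\mathbb Q_i\propto e^{-C_i/\delta_i}d\mathbb P_i$. Then

$$U_i(C_i')-U_i(C_i)=-\delta_i\log\mathbb E_{\mathbb Q_i}[e^{-(C_i'-C_i)/\delta_i}].\tag{5}$$

In equilibrium $U_i(C_i)\ge0$, since agent $i$ obtains the zero contract by reporting the weighted geometric mean of the other reports. Take $Y\propto e^{\varepsilon g}$ with $g$ bounded, and differentiate (5) at $\varepsilon=0$. This gives $m_i\mathbb E_{\mathbb Q_i}[g]=\mathbb E_{\mathbb Q}[x_ig]$. Hence $d\mathbb Q_i/d\mathbb Q=x_i/m_i$, and (2) and (3) follow.

Conversely, assume (2) and (3). Then $C$ is bounded, $(\mathbb Q,C)$ is the outcome of the reports $d\mathbb R_i\propto e^{C_i/\delta_i}d\mathbb Q$, and $d\mathbb Q_i/d\mathbb Q=x_i/m_i$. By Jensen's inequality, (4) and the bound $\log Y\le Y-1$, the gain (5) is at most

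$$\mathbb E_{\mathbb Q}[x_i(Y-1)-YC_i-m_iY\log Y]=-m_i\mathbb E_{\mathbb Q}[Y\log Y]\le0.\qquad\square$$

REMARK 1. Conditions (2) and (3) describe the competitive equilibria of an auxiliary economy with constant endowments $m_i$ and marginal utilities $e^{-x/\delta_i}/x$. They imply that $U_i(C_i)=\delta_i\theta_i+\delta_i\log(\mathbb E[p_i]/m_i)-m_i$. We shall see that $\theta$ determines the equilibrium. Distinct equilibria therefore have distinct vectors of utilities.

Let $\operatorname{osc}X\triangleq\operatorname{ess\,sup}X-\operatorname{ess\,inf}X$. We measure the heterogeneity of the agents by

$$L_i\triangleq\max_j\operatorname{osc}\log\frac{p_i}{p_j},\qquad L\triangleq\max_iL_i,\qquad H\triangleq\max_j|\log p_j|.$$

The numbers $L_i$ depend only on the beliefs. The random variable $H$ also depends on $\mathbb P$ and on the normalization of the $p_j$, and any choice of these is allowed.

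THEOREM 1. *Each of the following conditions implies that the game has exactly one Nash equilibrium:*

(i) *$L_i<\delta/\delta_i+3$ for every $i$.*

(ii) *$2\,\mathbb E[H^2e^H]<(\delta/\delta_i-1)\,\mathbb E[e^{-H}]$ for every $i$.*

THEOREM 2. *Assume that all risk tolerances are equal.*

(i) *If $L\le N+\frac12\sqrt N$, the Nash equilibrium is unique.*

(ii) *For every $k\ge1$ there is a constant $K_k$ with the following property. For all sufficiently large $N$, there are beliefs on a space of at most $k+5$ points for which $L\le N+K_k\sqrt N$ and the game has at least $k$ Nash equilibria.*

REMARK 2. By Theorem 2(ii), the term $\delta/\delta_i$ in Theorem 1(i) cannot be multiplied by any constant greater than 1. For agents with a common belief, equal risk tolerances and endowments $f_i$, the critical value of $\max_{i,j}\operatorname{osc}(f_i-f_j)$ is $\delta(1+\Theta(N^{-1/2}))$. To first order, it is the aggregate risk tolerance.

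THEOREM 3. *For every $k\ge1$ there is $\varepsilon_k>0$, independent of $N$, with the following property. Assume that*

$$\delta_i\le\varepsilon_k(N-1)\delta\quad\text{for at least three agents }i.\tag{6}$$

*Then, on a space of at most $N+k+1$ points, there is a nonempty open set of profiles of beliefs for which the game has at least $k$ Nash equilibria.*

These theorems are proved in Section 3. We record two consequences. The first covers, for instance, Gaussian endowments with arbitrary correlations.

COROLLARY 1. *Fix $\gamma>2$ and $K\ge1$. For all sufficiently large $N$, the Nash equilibrium is unique whenever $\delta_i\le K\delta/N$ and $\mathbb E[e^{\gamma|\log p_i|}]\le K$ for every $i$.*

PROOF. Choose $1<\eta<\gamma-1$, and a constant $c$ with $t^2e^t\le ce^{\eta t}$ for $t\ge0$. Since $\mathbb E[e^{\gamma H}]\le NK$, Jensen's inequality gives

$$\frac{\mathbb E[H^2e^H]}{\mathbb E[e^{-H}]}\le c\,\mathbb E[e^{\eta H}]\,\mathbb E[e^H]\le c(NK)^{(1+\eta)/\gamma}=o(N).$$

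As $\delta/\delta_i\ge N/K$, Theorem 1(ii) applies. $\square$

COROLLARY 2. *Let $k\ge1$.*

(i) *For every $N\ge4$, some game with $N$ agents has at least $k$ Nash equilibria.*

(ii) *There is $N_k$ such that, for every $N\ge N_k$ and every profile of risk tolerances, some beliefs produce at least $k$ Nash equilibria.*

PROOF. For (i), take $\delta_1=\delta_2=\delta_3=1$ and $\delta_4$ large. For (ii), the third smallest risk tolerance is at most $\delta/(N-2)$. Thus (6) holds once $(N-1)(N-2)\varepsilon_k\ge1$. $\square$

REMARK 3. We do not identify the best coefficient of $\sqrt N$ in Theorem 2, or the least possible $N_2$ in Corollary 2. The four-agent result of arXiv:2612.43874 shows that $N_2\ge5$.

**3. Proofs of the main theorems.** For $b\in[0,\infty)^N\setminus\{0\}$, the equations

$$q\,x_ie^{x_i/\delta_i}=b_i,\qquad\sum_ix_i=M$$

have, by monotonicity, a unique solution with $q=q(b)>0$ and $x=x(b)\in[0,\infty)^N$. This solution is continuous in $b$ and smooth on $(0,\infty)^N$. The functions $q$ and $x$ are homogeneous of degrees 1 and 0, and $Mq(b)\le\sum_ib_i$. Define

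$$\Phi(\theta)\triangleq\mathbb E[q(b)x(b)],\qquad\text{where }b_i=e^{\theta_i}p_i.$$

If $\Phi(\theta)=m\triangleq(m_i)$, summation gives $\mathbb E[q(b)]=1$. By Lemma 1, the Nash equilibria are therefore in one-to-one correspondence with the solutions of $\Phi(\theta)=m$.

Differentiate with respect to $\theta$ in a direction $v\in\mathbf R^N$. The derivative of $\log q$ is $V$ and the derivative of $x_i$ is $\tau_i(v_i-V)$, where

$$\tau_i\triangleq\frac{\delta_ix_i}{\delta_i+x_i},\qquad V\triangleq\frac{\sum_j\tau_jv_j}{\sum_j\tau_j}.\tag{7}$$

These quantities are bounded. Hence $\Phi$ is continuously differentiable and, at an equilibrium,

$$(\Phi'(\theta)v)_i=\mathbb E_{\mathbb Q}[\tau_i(v_i-V)+x_iV].\tag{8}$$

Our uniqueness results all rest on the next proposition. For an equilibrium $(\mathbb Q,C)$, put

$$\alpha_i\triangleq\delta+\operatorname{ess\,inf}C_i\ge\delta_i,\qquad r_i\triangleq\frac{\mathbb E_{\mathbb Q}[C_i^2]}{4m_i\alpha_i}.$$

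PROPOSITION 1. *Suppose that $\Phi'$ is singular at an equilibrium. Then there is a bounded nonconstant random variable $V$ with $\mathbb E_{\mathbb Q}[V]=0$ such that*

$$\sum_i(1-r_i)A_i\le0,\qquad\text{where }A_i\triangleq\min_{c\in\mathbf R}\mathbb E_{\mathbb Q}[\tau_i(V-c)^2]>0.\tag{9}$$

*In particular, $\Phi'$ is invertible at an equilibrium where $r_i<1$ for every $i$.*

PROOF. Let $\Phi'(\theta)v=0$ with $v\ne0$. Define $V$ by (7), and put $D_i\triangleq\tau_i(v_i-V)$, so that $\sum_iD_i=0$. Summing (8) over $i$ gives $\mathbb E_{\mathbb Q}[V]=0$. Equation (8) then becomes

$$\mathbb E_{\mathbb Q}[D_i]=-\mathbb E_{\mathbb Q}[C_iV].\tag{10}$$

If $V$ were constant, it would vanish, and (10) would give $v=0$. So $V$ is nonconstant and $A_i>0$.

Let $c_i$ attain the minimum in (9), and set $W_i\triangleq V-c_i$. Then $\mathbb E_{\mathbb Q}[\tau_iW_i]=0$ and $\mathbb E_{\mathbb Q}[W_i]=-c_i$. Using (10), we obtain

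$$-\mathbb E_{\mathbb Q}[VD_i]=-\mathbb E_{\mathbb Q}[W_iD_i]-c_i\mathbb E_{\mathbb Q}[D_i]=A_i-\mathbb E_{\mathbb Q}[W_i]\,\mathbb E_{\mathbb Q}[C_iW_i].$$

The left-hand sides sum to zero. It thus suffices to prove that

$$\mathbb E_{\mathbb Q}[W_i]\,\mathbb E_{\mathbb Q}[C_iW_i]\le r_iA_i.\tag{11}$$

Put $z\triangleq\delta+C_i=\delta_i+x_i$. Since $\tau_i=\delta_i-\delta_i^2/z$, the relation $\mathbb E_{\mathbb Q}[\tau_iW_i]=0$ says that $\mathbb E_{\mathbb Q}[W_i/z]=\mathbb E_{\mathbb Q}[W_i]/\delta_i$. Let

$$R\triangleq\frac{(z-\alpha_i)C_i}{z}=C_i-\alpha_i+\frac{\alpha_i\delta}{z},\qquad\kappa\triangleq\frac{\alpha_im_i}{\delta_i}.$$

It follows that $\mathbb E_{\mathbb Q}[RW_i]=\mathbb E_{\mathbb Q}[C_iW_i]+\kappa\mathbb E_{\mathbb Q}[W_i]$. Moreover, $0\le z-\alpha_i\le x_i\le z$, so

$$\frac{R^2}{\tau_i}=\frac{(z-\alpha_i)^2C_i^2}{\delta_ix_iz}\le\frac{C_i^2}{\delta_i}.$$

The inequality $4ab\le(a+b)^2$ and the Cauchy–Schwarz inequality now give

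$$4\kappa\,\mathbb E_{\mathbb Q}[W_i]\,\mathbb E_{\mathbb Q}[C_iW_i]\le(\mathbb E_{\mathbb Q}[RW_i])^2\le\frac{\mathbb E_{\mathbb Q}[C_i^2]}{\delta_i}A_i.$$

This is (11). $\square$

LEMMA 2. *Suppose that, for every $t\in[0,1]$, the Jacobian is invertible at all equilibria of the game in which each $p_i$ is replaced by its power $p_i^t$. Then the original game has exactly one Nash equilibrium.*

PROOF. Let $\Phi_t$ be the map associated with $(p_i^t)$. Since $p_i^t\le1+p_i$, both $\Phi_t(\theta)$ and $\Phi_t'(\theta)$ are jointly continuous in $(t,\theta)$. At a solution of $\Phi_t(\theta)=m$, integration of (3) gives

$$m_i\le e^{\theta_i}\mathbb E[p_i^t]\le m_ie^{M/\delta_i}.$$

The set of solutions $(t,\theta)$ is therefore compact. By the implicit function theorem, the number of solutions for a given $t$ is finite and locally constant in $t$. At $t=0$, the variables $q$ and $x$ are deterministic, so the only solution is the one with $q=1$ and $x=m$. $\square$

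LEMMA 3. *At every equilibrium,*

$$r_i\le\frac14+\frac{\delta_iL_i-\delta}{4\alpha_i}\qquad\text{and}\qquad r_i\le\frac{2\delta_i}{m_i}\,\frac{\mathbb E[H^2e^H]}{\mathbb E[e^{-H}]}.\tag{12}$$

PROOF. After removing a null set, we may assume that (2), (3) and all essential bounds hold at every point. Put $\Lambda_{ij}\triangleq\log(p_i/p_j)$. By (3),

$$\Big(\frac{x_i}{\delta_i}+\log x_i\Big)-\Big(\frac{x_j}{\delta_j}+\log x_j\Big)=\Lambda_{ij}+\theta_i-\theta_j.\tag{13}$$

If $x_i(\omega)>x_i(\omega')$, then $x_j(\omega)<x_j(\omega')$ for some $j$. Comparing (13) at the two points, we find

$$|x_i(\omega)-x_i(\omega')|\le\delta_i\max_j|\Lambda_{ij}(\omega)-\Lambda_{ij}(\omega')|.\tag{14}$$

Let $\underline C$ and $\overline C$ be the essential bounds of $C_i$. By (14), $\overline C\le\alpha_i-\delta+\delta_iL_i$. Taking the expectation of $(C_i-\underline C)(\overline C-C_i)\ge0$ gives

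$$\mathbb E_{\mathbb Q}[C_i^2]\le-\underline C\,\overline C\le m_i\overline C .$$

This proves the first inequality in (12).

The right-hand side of (14) is at most $2\delta_i(H(\omega)+H(\omega'))$. Squaring and integrating under $\mathbb Q\otimes\mathbb Q$ gives $\mathbb E_{\mathbb Q}[C_i^2]\le8\delta_i^2\,\mathbb E_{\mathbb Q}[H^2]$. Next, for any $\omega$ and $\omega'$ there is $j$ with $x_j(\omega)\ge x_j(\omega')$. By (3), the density $q=d\mathbb Q/d\mathbb P$ then satisfies

$$\frac{q(\omega)}{q(\omega')}\le\frac{p_j(\omega)}{p_j(\omega')}\le e^{H(\omega)+H(\omega')}.$$

Multiply by $q(\omega')e^{-H(\omega')}$ and integrate in $\omega'$ under $\mathbb P$. We get $q\le e^H/\mathbb E[e^{-H}]$. As $\alpha_i\ge\delta_i$, the second inequality in (12) follows. $\square$

PROOF OF THEOREM 1. Replacing $p_i$ by $p_i^t$ multiplies $L_i$ and $H$ by $t$, so it preserves each hypothesis. Under either hypothesis, Lemma 3 and the bound $\alpha_i\ge\delta_i$ give $r_i<1$ for all $i$. Proposition 1 and Lemma 2 complete the proof. $\square$

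Under the hypothesis of Theorem 2(i), some of the $r_i$ may exceed 1. The next lemma shows that few agents can have a small $\alpha_i$.

LEMMA 4. *Assume that $\delta_i=1$ for all $i$ and that $L\le N+h$, where $h\ge0$. At a given equilibrium, label the agents so that $\alpha_1\le\dots\le\alpha_N$. Then $\alpha_n\ge n/2-h$ for $1\le n\le N$.*

PROOF. Put $L'\triangleq N+h$. The difference $x_i-x_j$ has the sign of the left-hand side of (13), and is no larger in absolute value. It also has mean zero under $\mathbb Q$. Outside a null set, it therefore takes its values in an interval of length $L'$ that contains 0.

Fix $t>\alpha_n-1$. For each $i\le n$, choose $\omega_i$ outside the exceptional sets with $x_i(\omega_i)\le t$. Then

$$x_j(\omega_i)\le t+L'\quad(i\le n<j),\qquad x_j(\omega_i)+x_i(\omega_j)\le2t+L'\quad(i,j\le n).$$

Adding the identities $\sum_jx_j(\omega_i)=N(N-1)$ over $i\le n$, we obtain

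$$nN(N-1)\le n^2(t+L'/2)+n(N-n)(t+L').$$

Equivalently, $nL'/2\le N(t+1+h)$. Now use $L'\ge N$ and let $t\downarrow\alpha_n-1$. $\square$

PROOF OF THEOREM 2(i). By a change of monetary unit, we may take $\delta_i=1$. If $N<36$, Theorem 1(i) applies. Let $N\ge36$ and $h=\sqrt N/2$. By Lemma 4, at any equilibrium,

$$\sum_i\frac1{\alpha_i}\le\int_0^N\frac{ds}{\max(1,s/2-h)}\le2h+2+2\log\frac N2<3\sqrt N.$$

Suppose that the Jacobian is singular there, and take $V$ and $A_i$ from Proposition 1. Since $1-1/\alpha_i\le\tau_i\le1$, we have

$$(1-1/\alpha_i)\,\mathbb E_{\mathbb Q}[V^2]\le A_i\le\mathbb E_{\mathbb Q}[V^2].$$

By Lemma 3, $r_i\le1/4+h/(4\alpha_i)$. As $3+h\le\sqrt N$, it follows that

$$\sum_i(1-r_i)A_i\ge\frac14\Big(3N-(3+h)\sum_i\frac1{\alpha_i}\Big)\mathbb E_{\mathbb Q}[V^2]>0.$$

This contradicts (9). The same argument applies to the powers $p_i^t$, so Lemma 2 gives the result. $\square$

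We now prepare the two constructions of multiple equilibria. They take place on a finite space with $\mathbb P$ uniform. We replace the expectation in $\Phi$ by a sum, which only translates $\theta$.

A state $s$ will be specified by a weight $\pi_s>0$ and an allocation $x^s\in[0,\infty)^N$ with sum $M$, through the formula

$$p_i(s)\triangleq\pi_sx_i^se^{x_i^s/\delta_i}.\tag{15}$$

Then

$$\Phi(\theta)=\sum_s\pi_se^{\ell_s}(x^s+\Delta^s),\tag{16}$$

where $\ell_s$ and $\Delta^s$ are the functions of $\theta$ determined by

$$\sum_i\Delta_i^s=0,\qquad\Delta_i^s+\delta_i\log(1+\Delta_i^s/x_i^s)=\delta_i(\theta_i-\ell_s).\tag{17}$$

If $x_i^s=0$, the second equation is replaced by $\Delta_i^s=0$. In all cases $|\Delta_i^s|\le\delta_i|\theta_i-\ell_s|$.

We say that a continuous map has *$k$ stable zeros* if it has nonzero Brouwer degree at 0 on each of $k$ disjoint bounded open sets. It is understood that the closures of these sets lie in the domain and that the map has no zeros on their boundaries. Such a map has at least $k$ zeros. The property is preserved by diffeomorphic changes of variable and by perturbations that are uniformly small on these closures [see Deimling (1985), Chapter 1].

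In both constructions, a limiting system has a line of solutions, and additional states break this line into many zeros. The next lemma, an elementary Lyapunov–Schmidt reduction, carries out that step.

LEMMA 5. *Let $B$ be a $3\times3$ matrix of rank 2, with $B\nu=0$ and $B^\top\nu'=0$ for nonzero vectors $\nu,\nu'$. Let $b^\pm\in\mathbf R^3$ satisfy $\langle\nu',b^-\rangle<0<\langle\nu',b^+\rangle$. Let $g_0,\dots,g_k$ be continuous real functions on a neighborhood of a segment $\{t\nu:|t|\le\varepsilon\}$, and assume that they are linearly independent on this segment. Then there are $c_l\ge0$ and $b_l\in\{b^+,b^-\}$ such that*

$$y\mapsto By+\sum_{l=0}^kc_lg_l(y)b_l$$

*has $k$ stable zeros.*

PROOF. By linear independence, there are $t_0<\dots<t_k$ in $[-\varepsilon,\varepsilon]$ for which the matrix $(g_l(t_j\nu))$ is invertible. We can therefore choose $c_l'\ge0$ and $b_l\in\{b^+,b^-\}$ so that $G\triangleq\sum_lc_l'g_lb_l$ satisfies $\langle\nu',G(t_j\nu)\rangle=(-1)^j$.

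Take linear coordinates $(t,w)\in\mathbf R\times\mathbf R^2$ in the domain, with $\nu=(1,0)$. Take linear coordinates in the range such that the first is $\langle\nu',\cdot\rangle$ and $B(t,w)=(0,w)$. Choose $r>0$ so small that the boxes $[t_{j-1},t_j]\times[-r,r]^2$ lie in the domain of $G$, and that $(-1)^jG_1(t_j,w)>0$ for $|w|_\infty\le r$. Choose $\eta>0$ with $\eta|G|_\infty<r$ on these boxes.

On each face of the $j$th box, the corresponding component of $B+\eta G$ has the same strict sign as that of

$$(t,w)\mapsto\big((-1)^j(2t-t_{j-1}-t_j),\,w\big).$$

The linear homotopy between the two maps thus has no zero on the boundary, and the degree is $\pm1$. Put $c_l=\eta c_l'$. $\square$

For $\beta\ge0$ and $a>1$, let $X=X_a^\beta(\sigma)>0$ be the solution of

$$X-a+\beta\log(X/a)=\sigma.\tag{18}$$

It is defined and smooth for $|\sigma|<1$, and for all real $\sigma$ if $\beta>0$.

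LEMMA 6. *Fix $\beta\ge0$. Let $f(x)=\log x$, or $f(x)=x^{-\gamma}$ with $\gamma>0$. For every $k$ there are $a_0,\dots,a_k>1$ such that the functions $\sigma\mapsto f(X^\beta_{a_l}(\sigma)/a_l)$ are linearly independent on every nondegenerate interval in $(-1,1)$ that contains 0.*

PROOF. In the logarithmic case put $\gamma=0$. Since $dX/d\sigma=X/(X+\beta)$, the $j$th derivative of $f(X_a^\beta(\sigma)/a)$ at $\sigma=0$ is a rational function $R_j(a)$. Here $R_1$ is a nonzero multiple of $1/(a+\beta)$, and

$$R_{j+1}(a)=\frac{aR_j'(a)-\gamma R_j(a)}{a+\beta}.$$

By induction, $a^jR_j(a)$ has a finite nonzero limit as $a\to\infty$. Hence $R_1,\dots,R_{k+1}$ are linearly independent on $(1,\infty)$. It suffices to choose the $a_l$ so that the matrix $(R_j(a_l))$ is invertible. $\square$

PROOF OF THEOREM 2(ii). Again take $\delta_i=1$. Put $\varphi_0(\sigma)\triangleq\sigma$, and $\varphi_a(\sigma)\triangleq\log(X_a^1(\sigma)/a)$ for $a>1$.

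*Step 1. The limiting map.* Let $S$ be a finite set. Attach to each $s\in S$ a number $c_s>0$, an index $j_s\in\{1,2,3\}$, a number $a_s\in\{0\}\cup(1,\infty)$ and a vector $\xi^s\in\mathbf R^3$. We require $\xi^s_{j_s}=0$, and $0<\xi_i^s\le1/2$ for $i\ne j_s$. Define

$$Z_i(\theta)\triangleq\theta_i+\sum_{s\in S}c_s(1-\xi_i^s)\,\varphi_{a_s}(\theta_{j_s}),\qquad\theta\in\mathbf R^3,\quad i=1,2,3.$$

We choose the data so that $Z$ has $k$ stable zeros. Begin with $s=1,2,3$, taking $j_s=s$, $a_s=0$, $c_s=46/3$ and

$$\xi^1=(0,\tfrac2{23},\tfrac2{23}),\qquad\xi^2=(\tfrac2{23},0,\tfrac12),\qquad\xi^3=(\tfrac2{23},\tfrac12,0).$$

With these three elements alone, $Z(\theta)=B\theta$, where

$$B=\frac13\begin{pmatrix}49&42&42\\42&49&23\\42&23&49\end{pmatrix}.$$

This symmetric matrix has rank 2 and annihilates $\nu=\nu'=(-12,7,7)$. The vectors $b^+=(1,\frac{13}{14},\frac{13}{14})$ and $b^-=(1,\frac{11}{14},\frac{11}{14})$ satisfy $\langle\nu',b^\pm\rangle=\pm1$.

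Apply Lemma 5 with $g_l(\theta)=\varphi_{a_l}(\theta_1)$, where the numbers $a_l>1$ come from Lemma 6. For each $l$ with $c_l>0$, add to $S$ a new element with coefficient $c_l$, index 1, parameter $a_l$ and vector $(1,1,1)-b_l$. Now $Z$ has $k$ stable zeros, and $|S|\le k+4$. These data stay fixed, so the constants implicit below do not depend on $N$.

*Step 2. The game.* Let $n=\lfloor\sqrt N\rfloor$. Divide the agents into groups 1, 2, 3 of size $n$ and a group 0 of size $N-3n$. Members of a group have the same belief, and subscripts now refer to groups.

The state space is $S\cup\{*\}$. For $s\in S$, put

$$\pi_s=\frac{c_s}n,\qquad x^s_{j_s}=a_s+\frac1N,\qquad x_i^s=N\xi_i^s\quad\text{for }i\in\{1,2,3\}\setminus\{j_s\}.$$

Choose $x_0^s$ so that the total over all agents is $M=N(N-1)$. Then $x_0^s=N+O(\sqrt N)$. For the remaining state, put $\pi_*=1$ and

$$x_i^*=N-1-\sum_{s\in S}\pi_s\big(x_i^s-(N-1)\big),\qquad i=0,1,2,3.\tag{19}$$

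The total is again $M$, and $x_i^*=N+O(\sqrt N)$. For large $N$, all these holdings lie in $[1/N,2N]$. Thus (15) defines equivalent beliefs, and

$$\log\frac{p_i(s)}{p_j(s)}=x_i^s-x_j^s+O(\log N).$$

In every state and for $i,j\in\{1,2,3\}$, we have

$$|x_i^s-x_j^s|\le N/2+O(\sqrt N),\qquad-O(\sqrt N)\le x_0^s-x_i^s\le N+O(\sqrt N).$$

Hence $L\le N+K_k\sqrt N$ for a suitable constant $K_k$.

*Step 3. Passage to the limit.* Let $\theta$ be constant on groups, with $\theta_0=0$ and with $(\theta_1,\theta_2,\theta_3)$ in a fixed compact set. All limits below are uniform on this set.

By (17), each $\ell_s$ lies between the smallest and the largest coordinate of $\theta$. So the $\Delta_i^s$ are bounded, and $\Delta_i^s=(\theta_i-\ell_s)(1+O(1/N))$ whenever $x_i^s$ is of order $N$. The relation $(N-3n)\Delta_0^s+n\sum_{i=1}^3\Delta_i^s=0$ now gives

$$\frac Nn\ell_s=\sum_{i=1}^3\Delta_i^s+o(1).$$

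In particular, $\ell_s\to0$. It follows that $\Delta_i^*\to\theta_i$ and that $\Delta_i^s\to\theta_i$ for $i\ne j_s$. By (17) and (18), $\Delta^s_{j_s}\to\theta_{j_s}-\varphi_{a_s}(\theta_{j_s})$; when $a_s=0$, this simply says that $\Delta^s_{j_s}\to0$. Therefore

$$\frac Nn(\ell_s-\ell_*)\to-\varphi_{a_s}(\theta_{j_s}),\qquad s\in S.\tag{20}$$

For $i=1,2,3$, define

$$Z_i^N(\theta)\triangleq\sum_{s\in S\cup\{*\}}\pi_se^{\ell_s-\ell_*}\big(x_i^s+\Delta_i^s-(N-1)\big).$$

By (19),

$$Z_i^N(\theta)=\Delta_i^*+\sum_{s\in S}\pi_se^{\ell_s-\ell_*}\Delta_i^s+\sum_{s\in S}\pi_s(e^{\ell_s-\ell_*}-1)\big(x_i^s-(N-1)\big).$$

The first term tends to $\theta_i$ and the second to 0. By (20), the third tends to $\sum_sc_s(1-\xi_i^s)\varphi_{a_s}(\theta_{j_s})$. Thus $Z^N\to Z$ locally uniformly, and $Z^N$ has at least $k$ zeros for all large $N$.

At such a zero, (16) gives $\Phi_i(\theta)=(N-1)\sum_s\pi_se^{\ell_s}$ for groups 1, 2, 3. Summation over all agents gives the same identity for group 0. Subtracting $\log\sum_s\pi_se^{\ell_s}$ from every coordinate of $\theta$ then produces a solution of $\Phi=m$. This operation preserves the differences $\theta_i-\theta_0$, so distinct zeros give distinct equilibria. $\square$

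PROOF OF THEOREM 3. Label the agents in increasing order of risk tolerance, and normalize $\delta_3=1$. Condition (6) becomes $M\ge1/\varepsilon_k$.

If the theorem were false, its conclusion would fail along a sequence of profiles with $M\to\infty$, where $N$ may vary. Passing to a subsequence, we may assume that $(\delta_1,\delta_2)\to(d_1,d_2)\in[0,1]^2$. Put $d_3=1$. Since $\delta\ge N-2$, we have $M\le\delta(\delta+1)$, and so $\delta\to\infty$. With $\overline m\triangleq m_1+m_2+m_3$, it follows that

$$m_i/\overline m\to1/3,\qquad i=1,2,3.\tag{21}$$

We show that the conclusion holds far enough along this sequence.

*Step 1. The limiting map.* Let $\gamma=1/(1+d_1+d_2)$. For $u\in\mathbf R^3$, define

$$\lambda_{\rm I}(u)=\gamma(u_1+u_2+u_3),\qquad\lambda_{\rm II}(u)=\frac{u_1+u_3}{1+d_1},\qquad\sigma(u)=u_3-\lambda_{\rm I}(u).$$

On the set $\{|\sigma|<1\}$ and for $a>1$, put

$$\lambda^a(u)=\lambda_{\rm I}(u)-\gamma\log\big(X_a^{1-\gamma}(\sigma(u))/a\big).\tag{22}$$

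Substitution shows that $\ell=\lambda^a(u)$ and $X=X_a^{1-\gamma}(\sigma(u))$ satisfy

$$X-a+\log(X/a)=u_3-\ell,\qquad u_1+u_2-(d_1+d_2)\ell+X-a=0.\tag{23}$$

Let $\lambda_{\rm III}$ be the function $\lambda^a$ for $a=2$. The gradients of $\lambda_{\rm I},\lambda_{\rm II},\lambda_{\rm III}$ at 0 are positive multiples of $(1,1,1)$, $(1,0,1)$ and $(1,1,\frac23)$. Hence $y_s=e^{\lambda_s}-1$, for $s={\rm I},{\rm II},{\rm III}$, are smooth local coordinates at 0.

Give these three states the coefficients $c_s=1/3$ and the vectors

$$\xi^{\rm I}=(\tfrac13,\tfrac13,\tfrac13),\qquad\xi^{\rm II}=(\tfrac13,0,\tfrac23),\qquad\xi^{\rm III}=(\tfrac13,\tfrac23,0).$$

Consider the map

$$\Psi(u)\triangleq\sum_sc_se^{\lambda_s(u)}\xi^s-(\tfrac13,\tfrac13,\tfrac13).\tag{24}$$

With the three states alone, $\Psi=By$, where $B$ has columns $\xi^s/3$. This matrix has rank 2, with $\nu=(-2,1,1)$ and $\nu'=(2,-1,-1)$. The vectors $b^+=(\frac12,\frac12,0)$ and $b^-=(\frac16,\frac56,0)$ satisfy $\langle\nu',b^\pm\rangle=\pm\frac12$.

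Along a short segment $y=t\nu$, we have $e^{\lambda_{\rm III}-\lambda_{\rm I}}=(1+t)/(1-2t)$. By (22), the values of $\sigma$ on this segment fill a nondegenerate interval containing 0. Lemma 6 and (22) therefore provide $a_0,\dots,a_k>1$ such that the functions $g_l=\exp(\lambda^{a_l})$ are linearly independent on the segment.

Apply Lemma 5. For each $l$ with $c_l>0$, add a state $s$ with $c_s=c_l$, $\xi^s=b_l$ and $\lambda_s=\lambda^{a_l}$. With these states included, the map (24) has $k$ stable zeros. There are at most $k+4$ states so far.

*Step 2. The first three agents.* Return to the sequence of profiles. Give each of the above states the weight $\pi_s=c_s\overline m/M$, and put $x_i^s=0$ for $i\ge4$. For the first three agents, take the allocation $M\xi^s$ in states I and II. In a state with $\lambda_s=\lambda^a$, take the allocation $(M-a)\xi^s+(0,0,a)$. We use the variables $u_i=\delta_i\theta_i$, $i\le3$.

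Regard the second equation in (17) as defining $\Delta_i^s$ in terms of $u$ and a trial value $\ell$ of $\ell_s$. If $\xi_i^s>0$, then $x_i^s\to\infty$, so $\Delta_i^s\to u_i-d_i\ell$ locally uniformly in $(u,\ell)$. In state II we have $\Delta_2^s=0$. In a state with $\lambda_s=\lambda^a$ we have $\Delta_3^s=X-a$, where $X$ solves the first equation in (23).

In every state, $\sum_i\Delta_i^s$ thus converges locally uniformly to a continuous function of $(u,\ell)$. This function is strictly decreasing in $\ell$, because the contribution of agent 3 is. It vanishes at $\ell=\lambda_s(u)$, by the definitions of $\lambda_{\rm I}$ and $\lambda_{\rm II}$ and by (23). Consequently, $\ell_s\to\lambda_s$ uniformly on compact subsets of $\{|\sigma|<1\}$, and the $\Delta_i^s$ stay bounded there.

By (16) and (21), the map $((\Phi_i-m_i)/\overline m)_{i\le3}$ converges locally uniformly to $\Psi$. It therefore has $k$ stable zeros far enough along the sequence. Fix such a profile.

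*Step 3. The other agents.* For each $j\ge4$, add one state in which $p_j=1$ and all other $p_i$ vanish. The components $\Phi_1,\Phi_2,\Phi_3$ are unchanged and depend only on $\theta_1,\theta_2,\theta_3$. For $j\ge4$, we have $\Phi_j(\theta)=e^{\theta_j-M/\delta_j}$, which crosses the level $m_j$ exactly once. The degree of a Cartesian product of maps is the product of their degrees. Hence $\Phi-m$ has $k$ stable zeros in $\mathbf R^N$. The number of states is at most $(k+4)+(N-3)=N+k+1$.

Finally, $\Phi$ is jointly continuous in $\theta$ and the array $(p_i(s))$. The stable zeros therefore persist for all strictly positive arrays close enough to the one constructed. After normalization, these arrays form a nonempty open set of profiles of equivalent beliefs, each with at least $k$ Nash equilibria. This contradicts the choice of the sequence. $\square$

## REFERENCES

ANTHROPELOS, M. (2017). The effect of market power on risk-sharing. *Math. Financ. Econ.* **11** 323–368.

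ANTHROPELOS, M. and KARDARAS, C. (2017). Equilibrium in risk-sharing games. *Finance Stoch.* **21** 815–865.

arXiv:2612.43874. Multiplicity and uniqueness of Nash equilibria in strategic risk sharing. Preprint.

BORCH, K. (1962). Equilibrium in a reinsurance market. *Econometrica* **30** 424–444.

BÜHLMANN, H. and JEWELL, W. S. (1979). Optimal risk exchanges. *ASTIN Bull.* **10** 243–262.

DEIMLING, K. (1985). *Nonlinear Functional Analysis*. Springer, Berlin.

DIERKER, E. (1972). Two remarks on the number of equilibria of an economy. *Econometrica* **40** 951–953.

MAS-COLELL, A. (1991). On the uniqueness of equilibrium once again. In *Equilibrium Theory and Applications* (W. Barnett et al., eds.) 275–296. Cambridge Univ. Press.

MITJUSHIN, L. G. and POLTEROVICH, V. M. (1978). Criteria for monotonicity of demand functions (in Russian). *Ekonom. i Mat. Metody* **14** 122–128.

NEGISHI, T. (1960). Welfare economics and existence of an equilibrium for a competitive economy. *Metroeconomica* **12** 92–97.

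QUAH, J. K.-H. (2003). The law of demand and risk aversion. *Econometrica* **71** 713–721.
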